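\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Covering numbers via a maximum principle]{Covering numbers of inhomogeneous graph-directed sets via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  B\'ar\'any, K\"aenm\"aki, and Nissinen determined the asymptotics of the covering number of a strongly connected inhomogeneous graph-directed self-similar set under the strong open set condition. We give a short and elementary proof of their theorem. Convergence is deduced from the subadditivity and monotonicity of the covering number by a maximum principle, with no renewal theorem and no estimate for the overlaps. The lattice and non-lattice cases are covered by the same argument.
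\end{abstract}

\maketitle

\section{Introduction}

Let $S_1,\ldots,S_m$ be contracting similarities of $\R^d$ and let $K=\bigcup_{k=1}^m S_k(K)$ be the associated \emph{self-similar set} of Hutchinson \cite{Hutchinson}. The \emph{$r$-covering number} $N_r(A)$ of a bounded set $A\subset\R^d$ is the smallest size of a cover of $A$ by closed balls of radius $r$, with $N_r(\emptyset)=0$. If $s$ is the Minkowski dimension of $K$, then $N_r(K)=r^{-s+o(1)}$, and one may ask whether
\begin{equation} \label{eq:normalized}
  r^sN_r(K)
\end{equation}
converges as $r\downarrow0$. For suitably separated systems, Lalley \cite{Lalley} showed by the renewal theorem that it does when the logarithms of the contraction ratios generate a dense subgroup of $\R$, and that otherwise it converges along geometric sequences of radii. Related counting problems are treated by Gatzouras \cite{Gatzouras}, Pokorn\'y and Rauch \cite{PR}, and Anderson, Reznikov, Vlasiuk, and White \cite{ARVW}.

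In the construction of Mauldin and Williams \cite{MW}, the similarities are indexed by the edges of a directed graph $G$, and there is one invariant set $K_i$ for each vertex $i\in V$. Hambly and Nyberg \cite{HN} analysed \eqref{eq:normalized} for finitely ramified sets of this kind. Adding a compact condensation set $C_i$ at each vertex produces the \emph{inhomogeneous graph-directed self-similar sets} $K_i^C$ of Dubey and Verma \cite{DV}, whose union is denoted by $K^C$. For these sets, the behaviour of \eqref{eq:normalized} was determined by B\'ar\'any, K\"aenm\"aki, and Nissinen \cite{BKN}. The purpose of this note is to give a simpler proof of their results.

The separation conditions SOSC and SCOSC, the exponent $s_0(G)$, and the closed group $G_M\subset\R$ are defined in \S\ref{sec:graphs} and \S\ref{sec:condensation}. The main theorem, \cite[Theorem 1.1]{BKN}, concerns small condensation sets.

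\begin{theorem} \label{thm:small}
  Let $(G,C)$ be a strongly connected inhomogeneous Mauldin-Williams graph and $s=s_0(G)$. Assume that $G$ satisfies the SOSC and that
  \begin{equation} \label{eq:small}
    \int_0^\infty \ee^{-st}N_{\ee^{-t}}(C_i)\dd t<\infty
  \end{equation}
  for every $i\in V$. Then exactly one of the following alternatives occurs:
  \begin{enumerate}
    \item $G_M=\R$, and there are constants $0<h_i<\infty$, $i\in V$, with
    \begin{equation*}
      \lim_{t\to\infty}\ee^{-st}N_{\ee^{-t}}(K_i^C)=h_i
      \qquad\text{and}\qquad
      \lim_{t\to\infty}\ee^{-st}N_{\ee^{-t}}(K^C)=\sum_{i\in V}h_i.
    \end{equation*}
    \item $G_M=\tau\Z$ for some $\tau>0$, and there are $\delta>0$ and $\tau$-periodic functions $h_i\colon\R\to[\delta,\infty)$, $i\in V$, such that, for every $y\in\R$,
    \begin{equation*}
      \lim_{n\to\infty}\frac{N_{\ee^{-(n\tau+y)}}(K_i^C)}{\ee^{s(n\tau+y)}}=h_i(y)
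      \qquad\text{and}\qquad
      \lim_{n\to\infty}\frac{N_{\ee^{-(n\tau+y)}}(K^C)}{\ee^{s(n\tau+y)}}=\sum_{i\in V}h_i(y).
    \end{equation*}
  \end{enumerate}
\end{theorem}

The construction which shows that these limits are positive also gives the companion result, \cite[Theorem 1.2]{BKN}.

\begin{theorem} \label{thm:large}
  Let $(G,C)$ be a strongly connected inhomogeneous Mauldin-Williams graph and $s=s_0(G)$. If $(G,C)$ satisfies the SCOSC and the integral in \eqref{eq:small} diverges for some $i\in V$, then $\ee^{-st}N_{\ee^{-t}}(K_j^C)\to\infty$ as $t\to\infty$ for every $j\in V$.
\end{theorem}

In \cite{BKN}, Theorem \ref{thm:small} is derived from the vector-valued renewal theorem of Lau, Wang, and Chu \cite{LWC}. The error term in the renewal equation records the overlaps between cylinders, and most of the work goes into proving that it is directly Riemann integrable. Our starting point is that overlaps can only lower the covering number. We discard them, and show directly that monotone solutions of the remaining renewal \emph{inequality} converge. The reason is that each value is at most an average of earlier values. The maximum over a sliding window therefore decreases to a limit, and a late dip below this limit would pull an entire later window below it. This replaces both the renewal theorem and the integrability estimates. The SOSC is needed only to see that the limits are positive and that they add up over the vertices, and the assumption of \cite{BKN} that $C_i$ lies in the closure of the corresponding open set is not needed for Theorem \ref{thm:small}. The proofs use no outside result other than the Perron-Frobenius theorem.

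The argument has classical antecedents. Copson \cite{Copson} proved that a bounded sequence converges if each term is at most a fixed average, with positive weights, of the $k$ preceding terms; for convolution inequalities on the line, see Ess\'en \cite{Essen}. Propagating an almost maximal value through an averaging relation is the idea behind the proof of the discrete renewal theorem by Erd\H{o}s, Feller, and Pollard \cite{EFP}; see also \cite[Chapter XI]{Feller}. An overlap term of constant sign appears in the renewal-theoretic work of Gatzouras \cite{Gatzouras} on the Minkowski content. From \cite{BKN} we keep the use of a cylinder lying well inside the open set and, for Theorem \ref{thm:large}, the plan of counting copies of $C_i$ one scale at a time.

In \S\ref{sec:preli}, we fix the notation and prove the convergence theorem for the renewal inequality. Theorems \ref{thm:small} and \ref{thm:large} are then proved in \S\ref{sec:proofs}.

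\section{Preliminaries} \label{sec:preli}

This section describes the setting and establishes the one analytic fact that we need, Theorem \ref{thm:inequality}.

\subsection{Graph-directed systems} \label{sec:graphs}
Let $(V,E)$ be a finite directed multigraph in which, for each $i\in V$, the set $E_i$ of edges leaving $i$ is non-empty. We write $v(e)$ for the terminal vertex of an edge $e$. A \emph{Mauldin-Williams graph} $G$ assigns to each vertex $i$ a non-empty compact set $X_i\subset\R^d$ which is the closure of its interior, and to each edge $e\in E_i$ a similarity $S_e$ of ratio $0<r_e<1$ with $S_e(X_{v(e)})\subset X_i$. As in \cite{BKN}, the sets $X_i$ are positioned so that their interiors are pairwise disjoint. The \emph{graph-directed self-similar sets} are the unique non-empty compact sets $K_i\subset X_i$ with $K_i=\bigcup_{e\in E_i}S_e(K_{v(e)})$.

Let $\Gamma_i^*$ be the set of finite paths starting at $i$, the empty path included. Its subset $\Gamma_i^n$ consists of the paths with $n$ edges, and $\Gamma_{i,j}^*$ of those ending at $j$. The non-empty elements of $\Gamma_{i,i}^*$ are the \emph{cycles} at $i$. We assume throughout that $G$ is \emph{strongly connected}, that is, $\Gamma_{i,j}^*\ne\emptyset$ for all $i,j\in V$. For a path $\gamma=e_1\cdots e_n$, we denote its terminal vertex by $v(\gamma)$ and put
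\begin{equation*}
  \gamma^-=e_1\cdots e_{n-1},\qquad S_\gamma=S_{e_1}\circ\cdots\circ S_{e_n},\qquad r_\gamma=r_{e_1}\cdots r_{e_n},\qquad \ell_\gamma=-\log r_\gamma.
\end{equation*}
Two paths are \emph{incomparable} if neither is a prefix of the other. The group $G_M$ is the closed subgroup of $\R$ generated by the numbers $\ell_\gamma$, where $\gamma$ ranges over all cycles. Being non-trivial, it is either $\R$ or $\tau\Z$ for some $\tau>0$.

The exponent $s=s_0(G)\ge0$ is the number for which the irreducible matrix with entries $\sum_{e\in E_i:v(e)=j}r_e^s$ has spectral radius $1$. The Perron-Frobenius theorem provides numbers $u_i>0$ with $\sum_{e\in E_i}r_e^su_{v(e)}=u_i$. For $\gamma\in\Gamma_i^*$, let $p_\gamma=r_\gamma^su_{v(\gamma)}/u_i$. These weights are multiplicative along paths and, with $\kappa=\min_iu_i/\max_iu_i$,
\begin{equation} \label{eq:weights}
  \sum_{e\in E_i}p_e=1\qquad\text{and}\qquad \kappa r_\gamma^s\le p_\gamma\le\kappa^{-1}r_\gamma^s.
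\end{equation}
In particular, $\sum_{\gamma\in\KK}p_\gamma=1$ if $\KK\subset\Gamma_i^*$ is a finite set containing exactly one prefix of each infinite path from $i$.

The graph $G$ satisfies the \emph{strong open set condition (SOSC)} if there are open sets $U_i\subset X_i$ with $U_i\cap K_i\ne\emptyset$ such that the sets $S_e(U_{v(e)})$, $e\in E_i$, are pairwise disjoint subsets of $U_i$. In that case $S_\gamma(U_{v(\gamma)})\subset U_i$ for all $\gamma\in\Gamma_i^*$, and these open sets are disjoint for incomparable paths. Moreover, for all $i,j\in V$,
\begin{equation} \label{eq:inside}
  S_\omega(X_i)\subset U_j\quad\text{for some }\omega\in\Gamma_{j,i}^*.
\end{equation}
Indeed, a point of $K_j\cap U_j$ belongs to $S_\gamma(X_{v(\gamma)})$ for arbitrarily long paths $\gamma\in\Gamma_j^*$. This set lies in $U_j$ once its diameter is small enough, and we obtain $\omega$ by continuing $\gamma$ to the vertex $i$.

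\subsection{Systems with condensation} \label{sec:condensation}
An \emph{inhomogeneous Mauldin-Williams graph} $(G,C)$ consists of $G$ and compact, possibly empty, sets $C_i\subset X_i$. It determines unique non-empty compact sets $K_i^C\subset X_i$ with
\begin{equation} \label{eq:invariance}
  K_i^C=C_i\cup\bigcup_{e\in E_i}S_e(K_{v(e)}^C),
\end{equation}
and we put $K^C=\bigcup_{i\in V}K_i^C$. The \emph{strong condensation open set condition (SCOSC)} asks that $G$ satisfy the SOSC with open sets for which $C_i\subset\overline{U_i}\setminus\bigcup_{e\in E_i}S_e(U_{v(e)})$ for all $i\in V$.

\subsection{Vector-valued renewal inequality} \label{sec:inequality}
The dichotomy for $G_M$ enters only through the following standard fact about additive semigroups; compare \cite[\S V.4a]{Feller}.

\begin{lemma} \label{lem:cycles}
  Let $i\in V$ and $\eps>0$. For every sufficiently large $x\in G_M$ there is a cycle $\gamma$ at $i$ with $x\le\ell_\gamma\le x+\eps$.
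\end{lemma}

\begin{proof}
  The set $\Sigma=\{\ell_\gamma:\gamma\text{ is a cycle at }i\}$ is closed under addition, so $\Sigma-\Sigma$ is a subgroup of $G_M$. It is dense in $G_M$: for a cycle $\gamma$ at any vertex $j$ we have $\ell_\gamma=\ell_{\alpha\gamma\beta}-\ell_{\alpha\beta}$, where $\alpha\in\Gamma_{i,j}^*$ and $\beta\in\Gamma_{j,i}^*$ are non-empty. Hence there are $\lambda,\lambda+\eta\in\Sigma$ with $0<\eta\le\eps$ if $G_M=\R$, and with $\eta=\tau$ if $G_M=\tau\Z$. Put $n=\lfloor x/\lambda\rfloor$ and $k=\lceil(x-n\lambda)/\eta\rceil$. For large $x$ we have $0\le k\le\lceil\lambda/\eta\rceil\le n$, and so
  \begin{equation*}
    n\lambda+k\eta=(n-k)\lambda+k(\lambda+\eta)\in\Sigma\cap[x,x+\eta).
  \end{equation*}
  If $G_M=\tau\Z$, then this number equals $x$, as both are multiples of $\tau$.
\end{proof}

\begin{theorem} \label{thm:inequality}
  Let $g$ and $f_j$, $j\in V$, be functions $\R\to[0,\infty)$ such that $\ee^{st}g(t)$ and $\ee^{st}f_j(t)$ are non-decreasing, $\int_0^\infty g(t)\dd t<\infty$, and
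  \begin{equation} \label{eq:inequality}
    f_j(t)\le\sum_{e\in E_j}p_ef_{v(e)}(t-\ell_e)+g(t)
  \end{equation}
  for all $j\in V$ and $t\in\R$. Then $g(t)\to0$ as $t\to\infty$, each $f_i$ is bounded on $[0,\infty)$, and $f_i(t)$ converges as $t\to\infty$ along any coset $y+G_M$.
\end{theorem}

\begin{proof}
  Write $a=\min_{e\in E}\ell_e$ and $b=\max_{e\in E}\ell_e$. We begin by removing $g$. The function
  \begin{equation*}
    R(t)=\frac{\ee^{sa}}{a}\int_a^\infty g(t+x)\dd x
  \end{equation*}
  is non-increasing and tends to $0$, while $\ee^{st}R(t)$ is non-decreasing. Since $g(t)\le\ee^{sa}g(t+x)$ for $0\le x\le a$, we have
  \begin{equation*}
    g(t)\le R(t-a)-R(t)\le R(t-\ell_e)-R(t)
  \end{equation*}
  for every edge $e$. Thus $g(t)\to0$, and the functions $f_j+R$ satisfy the hypotheses with $0$ in place of $g$. We may therefore assume that $g=0$.

  Next comes the maximum principle. Fix $i\in V$ and $y\in\R$, and let
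  \begin{equation*}
    \Omega=\{(j,x)\in V\times\R: x-\ell_\gamma\in y+G_M\text{ for all }\gamma\in\Gamma_{j,i}^*\},
  \end{equation*}
  which is simply $V\times\R$ when $G_M=\R$. This set contains $(i,t)$ for all $t\in y+G_M$, and it is preserved by the steps $(j,x)\mapsto(v(e),x-\ell_e)$, $e\in E_j$. As these steps have size between $a$ and $b$, it meets every window $V\times[T,T+b]$. The functions $f_j$ are locally bounded by monotonicity, so
  \begin{equation*}
    M(T)=\sup\{f_j(x):(j,x)\in\Omega\text{ and }T\le x\le T+b\}
  \end{equation*}
  is finite. If the bound $f_j(x)\le M(T)$ holds in $\Omega$ for $T\le x\le T'$, where $T'\ge T+b$, then \eqref{eq:inequality} extends it to $T\le x\le T'+a$. By induction,
  \begin{equation} \label{eq:maximum}
    f_j(x)\le M(T)\quad\text{for all }(j,x)\in\Omega\text{ with }x\ge T.
  \end{equation}
  Since $M(0)\le\max_j\sup_{[0,b]}f_j$ whatever $y$ is, $f_i$ is bounded on $[0,\infty)$. By \eqref{eq:maximum}, $M$ is non-increasing, so it has a limit $h$, and $\limsup f_i(t)\le h$ along $y+G_M$.

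  For the matching lower bound, fix $\eps>0$. There is $D>0$ such that, whenever $t\in y+G_M$ and $(j,x)\in\Omega$ satisfy $t+D\le x\le t+D+b$, some path $\gamma\in\Gamma_{j,i}^*$ has
  \begin{equation*}
    t-\eps\le x-\ell_\gamma\le t.
  \end{equation*}
  To see this, fix one path $\alpha_j\in\Gamma_{j,i}^*$ for each $j$, and follow it by the cycle which Lemma \ref{lem:cycles} gives for $x-\ell_{\alpha_j}-t\in G_M$. By \eqref{eq:weights}, $p_\gamma$ is at least $c=\kappa\ee^{-s(D+b+\eps)}$, which does not depend on $t$, $j$, or $x$.

  Put $T=t-\eps-b$. For $(k,z)\in\Omega$ with $z\ge t-\eps$, the inequality \eqref{eq:inequality} reads
  \begin{equation*}
    M(T)-f_k(z)\ge\sum_{e\in E_k}p_e\bigl(M(T)-f_{v(e)}(z-\ell_e)\bigr),
  \end{equation*}
  and all the differences here are non-negative by \eqref{eq:maximum}. Start from $(j,x)$ and keep at each step only the term belonging to the next edge of $\gamma$. Together with the monotonicity of $\ee^{st}f_i(t)$, this gives
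  \begin{equation*}
    M(T)-f_j(x)\ge c\bigl(M(T)-f_i(x-\ell_\gamma)\bigr)\ge c\bigl(M(T)-\ee^{s\eps}f_i(t)\bigr).
  \end{equation*}
  This holds for all the pairs $(j,x)$ in the definition of $M(t+D)$, so
  \begin{equation*}
    M(T)-M(t+D)\ge c\bigl(M(T)-\ee^{s\eps}f_i(t)\bigr).
  \end{equation*}
  As $t\to\infty$ along $y+G_M$, both $M(T)$ and $M(t+D)$ tend to $h$. Hence $\liminf f_i(t)\ge\ee^{-s\eps}h$, and letting $\eps\downarrow0$ finishes the proof.
\end{proof}

\section{Covering numbers of strongly connected systems} \label{sec:proofs}

We prove Theorem \ref{thm:small} in \S\ref{sec:small} and Theorem \ref{thm:large} in \S\ref{sec:large}. The following properties of the covering number are immediate from its definition. It is non-increasing in $r$, it is monotone and subadditive in the set, and $N_r(S_\gamma(A))=N_{r/r_\gamma}(A)$. It is also additive over finitely many sets of which no two meet the same ball of radius $r$.

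Both theorems take their lower bounds from the next lemma.

\begin{lemma} \label{lem:copies}
  Suppose that $G$ satisfies the SOSC and let $i,j\in V$. Then there are $0<\rho<1$ and, for each $n\ge1$, a finite family $\KK_n\subset\Gamma_j^*$ of at least $\kappa\rho^{-ns}$ pairwise incomparable paths, such that every $\gamma\in\KK_n$ has an extension $\hat\gamma\in\Gamma_{j,i}^*$ with the following properties:
  \begin{enumerate}
    \item $\rho^{n+1}<r_{\hat\gamma}\le r_\gamma\le\rho^n$,
    \item every ball of radius at most $\rho^{n+1}$ which meets $S_{\hat\gamma}(X_i)$ is contained in $S_\gamma(U_{v(\gamma)})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:inside}, for each $k\in V$ there is $\omega_k\in\Gamma_{k,i}^*$ with $S_{\omega_k}(X_i)\subset U_k$. Write $r_{\min}=\min_{e\in E}r_e$ and take $\rho>0$ so small that, for all $k$,
  \begin{equation*}
    \rho\le r_{\min}r_{\omega_k}\qquad\text{and}\qquad 2\rho\le r_{\min}\dist(S_{\omega_k}(X_i),\R^d\setminus U_k).
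  \end{equation*}
  Let $\KK_n=\{\gamma\in\Gamma_j^*:r_\gamma\le\rho^n<r_{\gamma^-}\}$ and $\hat\gamma=\gamma\omega_{v(\gamma)}$. By \eqref{eq:weights}, we have $1=\sum_{\gamma\in\KK_n}p_\gamma\le\kappa^{-1}\rho^{ns}\#\KK_n$. Each $\gamma\in\KK_n$ has $r_\gamma>r_{\min}\rho^n$. The first condition on $\rho$ thus gives (1). The second shows that the distance from $S_{\hat\gamma}(X_i)$ to the complement of $S_\gamma(U_{v(\gamma)})$ exceeds $2\rho^{n+1}$, which gives (2).
\end{proof}

\subsection{Small condensation sets} \label{sec:small}
We show in turn that the limits exist, that they are positive, and that they add up over the vertices.

\begin{proof}[Proof of Theorem \ref{thm:small}]
  By \eqref{eq:invariance},
  \begin{equation*}
    N_r(K_i^C)\le\sum_{e\in E_i}N_{r/r_e}(K_{v(e)}^C)+N_r(C_i).
  \end{equation*}
  Taking $r=\ee^{-t}$, multiplying by $\ee^{-st}/u_i$, and recalling \eqref{eq:small}, we see that
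  \begin{equation*}
    f_i(t)=\frac{\ee^{-st}N_{\ee^{-t}}(K_i^C)}{u_i}\qquad\text{and}\qquad g(t)=\sum_{i\in V}\frac{\ee^{-st}N_{\ee^{-t}}(C_i)}{u_i}
  \end{equation*}
  satisfy the hypotheses of Theorem \ref{thm:inequality}. Thus $\ee^{-st}N_{\ee^{-t}}(K_i^C)$ has a finite limit $h_i(y)$ along each coset $y+G_M$. As it depends only on the coset, $h_i$ is constant if $G_M=\R$ and $\tau$-periodic if $G_M=\tau\Z$.

  For positivity, apply Lemma \ref{lem:copies} with $j=i$, and let $\rho^{n+2}<r\le\rho^{n+1}$ with $n\ge1$. The sets $S_\gamma(U_{v(\gamma)})$, $\gamma\in\KK_n$, are pairwise disjoint, so no ball of radius $r$ meets two of the non-empty sets $S_{\hat\gamma}(K_i^C)\subset K_i^C$. Hence $r^sN_r(K_i^C)\ge r^s\#\KK_n\ge\kappa\rho^{2s}$. It follows that $h_i\ge\kappa\rho^{2s}$ everywhere, and we let $\delta$ be the least of these bounds over $i\in V$.

  It remains to treat $K^C$. Let $Z_i(r)=\{x\in K_i^C:B(x,2r)\not\subset U_i\}$, where $B(x,2r)$ is the closed ball. A ball of radius $r$ which meets $K_i^C\setminus Z_i(r)$ lies in $U_i$, and the sets $U_i$ are pairwise disjoint. Therefore
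  \begin{equation*}
    \sum_{i\in V}\bigl(N_r(K_i^C)-N_r(Z_i(r))\bigr)\le N_r(K^C)\le\sum_{i\in V}N_r(K_i^C),
  \end{equation*}
  and it suffices to show that all the numbers $\theta_i=\limsup_{r\downarrow0}r^sN_r(Z_i(r))/u_i$ vanish. They are finite because the functions $f_i$ are bounded on $[0,\infty)$. Choose $i$ for which $\theta_i$ is largest and, by \eqref{eq:inside}, choose $n$ and $\omega\in\Gamma_i^n$ with $S_\omega(X_{v(\omega)})\subset U_i$. This compact set misses $Z_i(r)$ for small $r$. Iterating \eqref{eq:invariance} and using $S_\gamma(U_{v(\gamma)})\subset U_i$, we get for such $r$ that
  \begin{equation*}
    Z_i(r)\subset\bigcup_{\gamma\in\Gamma_i^n\setminus\{\omega\}}S_\gamma\bigl(Z_{v(\gamma)}(r/r_\gamma)\bigr)\cup\bigcup_{k=0}^{n-1}\bigcup_{\gamma\in\Gamma_i^k}S_\gamma(C_{v(\gamma)}).
  \end{equation*}
  Since $g(t)\to0$, the finitely many condensation sets here have covering number $o(r^{-s})$. Consequently,
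  \begin{equation*}
    \theta_i\le\sum_{\gamma\in\Gamma_i^n\setminus\{\omega\}}p_\gamma\theta_{v(\gamma)}\le(1-p_\omega)\theta_i,
  \end{equation*}
  which forces $\theta_i=0$.
\end{proof}

\subsection{Large condensation sets} \label{sec:large}
Under the SCOSC, the copies of $C_i$ supplied by Lemma \ref{lem:copies} stay apart also when they belong to different scales, so their contributions can be summed.

\begin{proof}[Proof of Theorem \ref{thm:large}]
  Let $i$ be a vertex for which the integral diverges, and let $j\in V$. For $\alpha,\beta\in\Gamma_j^*$, the SCOSC gives
  \begin{equation} \label{eq:disjoint}
    S_\alpha(C_{v(\alpha)})\cap S_\beta(U_{v(\beta)})=\emptyset\quad\text{unless $\beta$ is a prefix of $\alpha$}.
  \end{equation}
  Indeed, if the paths are incomparable, then the open set $S_\beta(U_{v(\beta)})$ misses the closure of $S_\alpha(U_{v(\alpha)})$, which contains $S_\alpha(C_{v(\alpha)})$. If $\beta$ begins with $\alpha e$ for an edge $e$, then $S_\beta(U_{v(\beta)})\subset S_\alpha(S_e(U_{v(e)}))$, and $S_e(U_{v(e)})$ misses $C_{v(\alpha)}$.

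  Apply Lemma \ref{lem:copies}, and let $\rho^{m+2}<r\le\rho^{m+1}$ with $m\ge1$. The families $\KK_n$ are disjoint by (1). Take distinct paths $\gamma\in\KK_n$ and $\beta\in\KK_{n'}$ with $n\le n'\le m$. Then $\beta$ is not a prefix of $\hat\gamma$, since $\beta$ and $\gamma$ are incomparable if $n=n'$, and $r_\beta\le\rho^{n+1}<r_{\hat\gamma}$ if $n<n'$. A ball of radius $r$ which meets $S_{\hat\beta}(C_i)$ lies in $S_\beta(U_{v(\beta)})$ by (2), and hence misses $S_{\hat\gamma}(C_i)$ by \eqref{eq:disjoint}. All these copies of $C_i$ are contained in $K_j^C$, and $r/r_{\hat\gamma}\le\rho^{m-n}$ for $\gamma\in\KK_n$. Thus
  \begin{equation*}
    r^sN_r(K_j^C)\ge r^s\sum_{n=1}^m\sum_{\gamma\in\KK_n}N_{r/r_{\hat\gamma}}(C_i)\ge\kappa\rho^{2s}\sum_{k=0}^{m-1}\rho^{ks}N_{\rho^k}(C_i).
  \end{equation*}
  The integrand in \eqref{eq:small} is at most $\rho^{(k-1)s}N_{\rho^k}(C_i)$ on the interval where $\rho^k\le\ee^{-t}\le\rho^{k-1}$, and this interval has length $\log(1/\rho)$. As the integral diverges, the last sum tends to infinity as $r\downarrow0$.
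\end{proof}

\begin{remark}
  In the arXiv version of \cite{BKN}, Theorem \ref{thm:large} is deduced from a lower bound for the distance between any two copies $S_\gamma(C_{v(\gamma)})$, proportional to the ratio of the common prefix of the two paths. The SCOSC alone does not give such a bound. For $S_1(x)=x/3$, $S_2(x)=(x+2)/3$, $U=(0,1)$, and $C=[1/3,2/3]$, the distance between $C$ and $S_1S_2^n(C)$ is $3^{-n-2}$. The proof above avoids this bound by passing from $\gamma$ to $\hat\gamma$, and confirms the theorem as stated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARVW}
A.~Anderson, A.~Reznikov, O.~Vlasiuk, and E.~White.
\newblock Polarization and covering on sets of low smoothness.
\newblock arXiv:2106.11956, 2021.

\bibitem{BKN}
B.~B\'ar\'any, A.~K\"aenm\"aki, and P.~Nissinen.
\newblock Covering number on inhomogeneous graph-directed self-similar sets.
\newblock {\em J. Fractal Geom.}, 2026. DOI 10.4171/JFG/191; arXiv:2307.16263.

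\bibitem{Copson}
E.~T. Copson.
\newblock On a generalisation of monotonic sequences.
\newblock {\em Proc. Edinburgh Math. Soc. (2)}, 17:159--164, 1970.

\bibitem{DV}
S.~Dubey and S.~Verma.
\newblock Fractal dimension for inhomogeneous graph-directed attractors.
\newblock Preprint, 2023.

\bibitem{EFP}
P.~Erd\H{o}s, W.~Feller, and H.~Pollard.
\newblock A property of power series with positive coefficients.
\newblock {\em Bull. Amer. Math. Soc.}, 55:201--204, 1949.

\bibitem{Essen}
M.~Ess\'en.
\newblock Studies on a convolution inequality.
\newblock {\em Ark. Mat.}, 5:113--152, 1963.

\bibitem{Feller}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications. Vol. II}.
\newblock Wiley, New York, second edition, 1971.

\bibitem{Gatzouras}
D.~Gatzouras.
\newblock Lacunarity of self-similar and stochastically self-similar sets.
\newblock {\em Trans. Amer. Math. Soc.}, 352:1953--1983, 2000.

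\bibitem{HN}
B.~M. Hambly and S.~O.~G. Nyberg.
\newblock Finitely ramified graph-directed fractals, spectral asymptotics and the multidimensional renewal theorem.
\newblock {\em Proc. Edinb. Math. Soc. (2)}, 46:1--34, 2003.

\bibitem{Hutchinson}
J.~E. Hutchinson.
\newblock Fractals and self-similarity.
\newblock {\em Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{Lalley}
S.~P. Lalley.
\newblock The packing and covering functions of some self-similar fractals.
\newblock {\em Indiana Univ. Math. J.}, 37:699--710, 1988.

\bibitem{LWC}
K.-S. Lau, J.~Wang, and C.-H. Chu.
\newblock Vector-valued Choquet-Deny theorem, renewal equation and self-similar measures.
\newblock {\em Studia Math.}, 117:1--28, 1995.

\bibitem{MW}
R.~D. Mauldin and S.~C. Williams.
\newblock Hausdorff dimension in graph directed constructions.
\newblock {\em Trans. Amer. Math. Soc.}, 309:811--829, 1988.

\bibitem{PR}
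D.~Pokorn\'y and M.~Rauch.
\newblock On the asymptotics of counting functions for Ahlfors regular sets.
\newblock {\em Comment. Math. Univ. Carolin.}, 63:69--119, 2022.

\end{thebibliography}

\end{document}
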